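\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\tr}{\tilde\rho}
\newcommand{\tp}{\tilde\phi}
\newcommand{\tu}{\tilde u}
\newcommand{\rs}{\rho^\sharp}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}

\begin{document}

\title[Global stability of diffusion waves in vasculogenesis]{Global stability of diffusion waves of arbitrary strength and a logarithmic time shift for a hyperbolic-parabolic chemotaxis system}
\author{Claude}
\date{Autonomous unpublished manuscript}

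\begin{abstract}
We study the hyperbolic-parabolic chemotaxis system of vasculogenesis on $\R$, with different positive densities at $\pm\infty$. Its nonlinear diffusion waves were known to be stable when the wave strength and the perturbation are both small. We remove both restrictions. Under a structural condition on the pressure, every finite-energy weak solution that satisfies the energy inequality converges to the diffusion wave. A global classical solution exists for slowly varying data, however large the oscillation of the density. We also find the optimal rate: for localized data, a classical solution follows the wave with an explicit time shift $\kappa\log t$, up to an error $O(t^{-1})$ in $L^\infty$. For the quadratic pressure law $\kappa<0$, and the distance to the wave itself is exactly of order $t^{-1}\log t$.
\end{abstract}

\maketitle

\section{Introduction}

Endothelial cells spread on a gel assemble into a network of vessels. Gamba et al.\ \cite{Gamba} and Ambrosi et al.\ \cite{Ambrosi} modelled this process by a damped compressible fluid that is attracted by a chemical of its own making. On the line their system is
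\begin{equation}\label{sys}
\left\{\begin{aligned}
&\rho_t+m_x=0,\\
&m_t+\big(\rho u^2+p(\rho)\big)_x=\mu\rho\phi_x-\alpha m,\\
&\phi_t=D\phi_{xx}+a\rho-b\phi .
\end{aligned}\right.
\end{equation}
The cell density is $\rho\ge0$, the momentum is $m=\rho u$, and $\phi$ is the concentration of the chemical. The pressure $p$ is smooth on $(0,\infty)$, and $\mu,\alpha,D,a,b$ are positive constants. We write $U=(\rho,m,\phi)$ and take initial data
\begin{equation}\label{data}
U_0=(\rho_0,m_0,\phi_0)\quad\text{with far-field states }\big(\rho_\pm,0,\tfrac ab\rho_\pm\big),\qquad \rho_\pm>0,\quad \rho_+\ne\rho_- .
\end{equation}

Small solutions near constant states were studied in \cite{DS,LPW3,CHS}, and transition layers on the half-line in \cite{HPWZ}. The long-time behaviour is governed by the effective pressure
\[
q(\rho)=p(\rho)-\frac{a\mu}{2b}\rho^2 .
\]
If $q'>0$ on the closed interval between $\rho_-$ and $\rho_+$, the equation $\alpha\bar\rho_t=q(\bar\rho)_{xx}$ has a unique self-similar solution joining these states \cite{DP}. It defines the nonlinear diffusion wave $\bar U=(\bar\rho,\bar m,\bar\phi)$:
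\begin{equation}\label{wave}
\bar\rho=\varphi\Big(\frac{x}{\sqrt{1+t}}\Big),\qquad \bar m=\bar\rho\bar u=-\frac1\alpha q(\bar\rho)_x,\qquad \bar\phi=\frac ab\bar\rho .
\end{equation}
Liu, Peng and Wang \cite[Theorem 1.1]{LPW} proved that a translate of $\bar U$ attracts the solution, at the rates $(t^{-3/4},t^{-5/4},t^{-3/4})$ in $L^\infty$. They assume that $q'>0$ on $(0,\infty)$, that $|\rho_+-\rho_-|$ is small, and that the perturbation is small together with the antiderivative of its density component. Still in a perturbative setting, Dong, Zhang and Zhu \cite{DZZ} admitted general far-field values of $m$ and $\phi$, and Zhang \cite{Zhang} treated the half-line.

More is known for the damped Euler equations ($\mu=0$). After the work of Hsiao and Liu \cite{HL} and Nishihara \cite{N}, the rate $t^{-1}$ was obtained by Nishihara, Wang and Yang \cite{NWY}, and the next term of the expansion, which has no logarithm, by Huang and Wu \cite{HW}. Strong waves were studied by Zhao \cite{Zhao}, and weak solutions in \cite{HMP,HP,ES}.

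The purpose of this paper is to remove the smallness of the wave and of the perturbation for \eqref{sys}, and to find the exact rate. This rate differs from the one for the damped Euler equations, for the following reason. By the third equation,
\begin{equation}\label{force}
\mu\rho\phi_x=\frac\mu a\phi_t\phi_x+\frac{\mu}{2a}\big(b\phi^2-D\phi_x^2\big)_x .
\end{equation}
Along the wave, $\int\phi_t\phi_x\,dx$ is a multiple of $(1+t)^{-1}$, which is not integrable in time. We compensate for it by a time shift. Set
\begin{equation}\label{kappa}
\kappa=-\frac{a\mu}{2\alpha b^2\,(q(\rho_+)-q(\rho_-))}\int_\R q''(\varphi)\,(\varphi')^3\,d\xi,\qquad
U^*(x,t)=\bar U\big(x+x_0,\,t+\kappa\log(1+t)\big).
\end{equation}
The profile $\varphi$ is strictly monotone, so $\kappa<0$ whenever $q''>0$. This includes the standard law $p=\frac K2\rho^2$ with $K>a\mu/b$.

Rates of convergence require some localization of the data. For $1\le r\le2$ we use the condition
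\begin{equation}\tag{H$_r$}
\rho_0-\bar\rho(\cdot+x_0,0)=V_0'\ \text{ for some }x_0\in\R\text{ and }V_0\in L^r,\qquad\text{and }m_0\in L^r\text{ if }r<2 .
\end{equation}
The data in \cite{LPW} satisfy (H$_2$). Condition (H$_1$) holds if $m_0$ and $(1+|x|)(\rho_0-\bar\rho(\cdot,0))$ are integrable.

\begin{theorem}\label{T1}
Let $I\subset(0,\infty)$ be a compact interval on which $q'>0$. There is $\epsilon>0$, depending only on $I$, $p$ and the constants in \eqref{sys}, with the following property. Let $\rho_\pm$ be any two distinct points of $I$. Suppose that $\rho_0(\R)\subset I$, that $U_0-\bar U(\cdot,0)\in H^2\times H^2\times H^4$, and that
\begin{equation}\label{flat}
\|\rho_{0x}\|_{H^1}+\|m_0\|_{H^2}+\|\phi_{0x}\|_{H^3}+\|a\rho_0-b\phi_0\|_{L^2}\le\epsilon .
\end{equation}
Then \eqref{sys}--\eqref{data} has a unique global classical solution with $U-\bar U\in C([0,\infty);H^2\times H^2\times H^4)$, and $\|(U-\bar U)(t)\|_{H^2}\to0$ as $t\to\infty$. If {\rm(H$_r$)} holds, then for $k=0,1$ and large $t$,
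\begin{equation}\label{rates}
\begin{aligned}
\|\partial_x^k(\rho-\rho^*)(t)\|_{L^\infty}+\|\partial_x^k(\phi-\phi^*)(t)\|_{L^\infty}&\le Ct^{-\frac12-\frac1{2r}-\frac k2},\\
\|\partial_x^k(m-m^*)(t)\|_{L^\infty}&\le Ct^{-1-\frac1{2r}-\frac k2}.
\end{aligned}
\end{equation}
\end{theorem}

Condition \eqref{flat} does not restrict $|\rho_+-\rho_-|$, the oscillation of $\rho_0$ within $I$, or the size of $V_0$. For a wave of any strength it holds near $\bar U(\cdot,T)$ when $T$ is large. For $r>1$ the time shift in \eqref{rates} can be dropped, and $r=2$ gives the rates of \cite{LPW}.

For general data one has to allow shocks and vacuum. We then assume
\begin{equation}\label{P}
p\in C^1[0,\infty),\quad p(0)=0,\qquad q'(\rho)\ge c_0\rho\ \ (\rho>0),\qquad \rho p'(\rho)\le C_0p(\rho)\ \ (\rho\ge1),
\end{equation}
with $c_0,C_0>0$. Examples are $p=\frac K2\rho^2+K_1\rho^{n}$ with $K>a\mu/b$, $K_1\ge0$ and $n\ge1$. Put $Q(\rho)=\rho\int_1^\rho q(s)s^{-2}ds$, and write $f(\rho|s)=f(\rho)-f(s)-f'(s)(\rho-s)$. Fix a smooth positive function $\rs(x)$ equal to $\rho_\pm$ for $\pm x\ge1$, and define the energy
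\[
\cH=\int_\R\Big(\frac12\rho u^2+Q(\rho|\rs)+\frac{\mu}{2ab}(a\rho-b\phi)^2+\frac{\mu D}{2a}\phi_x^2\Big)dx .
\]
A \emph{dissipative solution} is a distributional solution of the Cauchy problem with $\rho\ge0$, finite initial energy and $\cH\in L^\infty_{\rm loc}[0,\infty)$, such that
\begin{equation}\label{diss}
\cH'+\int_\R\Big(\alpha\rho u^2+\frac\mu a\phi_t^2\Big)dx\le-\int_\R m\,Q'(\rs)_x\,dx
\end{equation}
in the sense of distributions on $(0,\infty)$. Classical solutions satisfy \eqref{diss} with equality. Statements about dissipative solutions are meant for $t$ outside a null set.

\begin{theorem}\label{T2}
Assume \eqref{P}, and let $\rho_\pm>0$ be any two distinct densities. Every dissipative solution satisfies
\[
\|\rho-\bar\rho\|_{L^2}+\|\sqrt\rho\,(u-\bar u)\|_{L^2}+\|\phi-\bar\phi\|_{H^1}\to0\qquad\text{as }t\to\infty .
\]
If {\rm(H$_r$)} holds, then for large $t$,
\[
\|\rho-\rho^*\|_{L^2}+\|\sqrt\rho\,(u-u^*)\|_{L^2}+\|\phi-\phi^*\|_{H^1}\le Ct^{-\frac14-\frac1{2r}} .
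\]
For $p=\frac K2\rho^2$ with $K>a\mu/b$, a dissipative solution exists for all finite-energy data with $\rho_0\ge0$ and $\rho_0,u_0,\phi_{0x}\in L^\infty$.
\end{theorem}

\begin{corollary}\label{C}
Assume {\rm(H$_1$)}. Let $s=\infty$ in the setting of Theorem \ref{T1}, and $s=2$ in that of Theorem \ref{T2}. With $\xi=(x+x_0)/\sqrt{1+t}$, we have for large $t$
\[
\Big\|\rho(\cdot,t)-\bar\rho(\cdot+x_0,t)+\frac{\kappa\log t}{2t}\,\xi\varphi'(\xi)\Big\|_{L^s}\le Ct^{-1+\frac1{2s}} .
\]
In particular,
\[
\lim_{t\to\infty}\frac{t^{1-\frac1{2s}}}{\log t}\,\|\rho(\cdot,t)-\bar\rho(\cdot+x_0,t)\|_{L^s}=\frac{|\kappa|}2\|\xi\varphi'\|_{L^s}.
\]
\end{corollary}

Thus, when $\kappa\neq0$, the rate $t^{-1}\log t$ is attained by every localized classical solution in Theorem \ref{T1}. The constants $C$ above depend on the solution. We do not treat the more general far-field states of \cite{DZZ}, and we prove existence for large data only for the quadratic pressure.

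Section \ref{S2} constructs the shifted wave and reformulates the problem around it. Section \ref{S3} proves global existence. Sections \ref{S4} and \ref{S5} give the decay rates of dissipative and classical solutions, and the main results are deduced at the end of Section \ref{S5}.

\section{Reformulation of the problem}\label{S2}

\noindent{\it Notations.} We write $\|\cdot\|$, $\|\cdot\|_k$ and $\|\cdot\|_\infty$ for the norms of $L^2$, $H^k$ and $L^\infty$. Integrals without limits are taken over $x\in\R$. The positive constants $C,c$ never depend on time, $f\sim g$ means $cg\le f\le Cg$, and $o(1)$ refers to $t\to\infty$.

\medskip
Measure $t$, $x$, $\rho$ and $\phi$ in the units $1/b$, $\sqrt{D/b}$, $b^2D/(a\mu)$ and $bD/\mu$. After rescaling $p$ and $\alpha$ we then have
\[
a=b=D=\mu=1,\qquad q=p-\tfrac12\rho^2,
\]
and $\kappa$ scales like a time. We also translate so that $x_0=0$ and \emph{the initial time is $t=1$}. These changes alter the time argument of the wave in \eqref{kappa} by a bounded amount. With
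\[
\psi=\rho-\phi,\qquad S=\rho u^2+p(\rho)-\tfrac12\phi^2+\tfrac12\phi_x^2,
\]
identity \eqref{force} turns the system into
\begin{equation}\label{cons}
\rho_t+m_x=0,\qquad m_t+\alpha m+S_x=\phi_t\phi_x,\qquad \phi_t=\phi_{xx}+\psi .
\end{equation}

\subsection{Nonlinear diffusion waves}
The profile solves $q(\varphi)''=-\frac\alpha2\xi\varphi'$. Hence
\[
q(\varphi)'(\xi)=q(\varphi)'(0)\exp\Big(-\int_0^\xi\frac{\alpha y}{2q'(\varphi(y))}\,dy\Big),
\]
so $\varphi$ is strictly monotone and all its derivatives have Gaussian decay, for any wave strength. Put $[q]=q(\rho_+)-q(\rho_-)$. Multiplying the profile equation by $\varphi'$ and integrating by parts gives
\begin{equation}\label{kappa2}
\int\xi(\varphi')^2d\xi=-\frac1\alpha\int q''(\varphi)(\varphi')^3d\xi=2\kappa[q].
\end{equation}

Let $\tau(t)=t+\kappa\log t+\tau_0$, with $\tau_0$ so large that $\tau\ge t/2$ for $t\ge1$. Define $\tilde U=(\tr,\tilde m,\tp)$ by
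\begin{gather*}
\tr=\varphi(x/\sqrt\tau),\qquad \tilde m=\tr\tu=-\frac{\tau'}\alpha q(\tr)_x,\qquad \tp=\tr-\tilde\psi,\\
\tilde\psi(t)=\int_1^te^{-(t-s)}e^{(t-s)\partial_x^2}(\tr_t-\tr_{xx})(s)\,ds .
\end{gather*}
It satisfies the first and third equations of \eqref{cons} exactly. The residual in the second is
\begin{equation}\label{R}
R=\tilde m_t+\alpha\tilde m+\tilde S_x-\tp_t\tp_x=\tilde m_t-\frac\kappa tq(\tr)_x+(\tr\tu^2)_x+\tr\tilde\psi_x .
\end{equation}
We say that $f\in\cS^k$ if $|\partial_t^i\partial_x^jf|\le C_{ijn}t^{-k-i-j/2}(1+|x|/\sqrt t)^{-n}$ for all $i,j,n\ge0$. In that case $\|f\|_{L^s}\le Ct^{-k+1/(2s)}$.

\begin{lemma}\label{Lwave}
We have $\tr_x,\tp_x,\tilde m,\tu\in\cS^{1/2}$, $\ \tr_t,\tp_t,\tilde\psi\in\cS^1$ and $R\in\cS^{3/2}$. Moreover $|\int R|\le Ct^{-3/2}$.
\end{lemma}

\begin{proof}
The bounds on $\tr$, $\tilde m$ and $\tu$ follow from the decay of $\varphi'$. For times at most $t$, the heat semigroup preserves the weight $(1+|x|/\sqrt t)^{-n}$ up to a constant, and $\int_1^te^{-(t-s)}s^{-k}ds\le Ct^{-k}$. We apply this to $\tilde\psi$ and to its derivatives, which solve the same equation with Schwartz initial data. This gives $\tilde\psi\in\cS^1$, and then $R\in\cS^{3/2}$ by \eqref{R}.

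By \eqref{kappa2}, $\int\tp_t\tp_x=\int\tr_t\tr_x+O(t^{-2})=-\kappa[q]\tau'/\tau+O(t^{-2})$. The first expression in \eqref{R} now gives
\[
\int R=-\frac{\tau''}\alpha[q]+(1-\tau')[q]-\int\tp_t\tp_x=\kappa[q]\Big(\frac{\tau'}\tau-\frac1t\Big)+O(t^{-2})=O(t^{-3/2}).\qedhere
\]
\end{proof}

\subsection{The perturbation}
Set
\[
W=(w,M,\Phi)=U-\tilde U,\qquad v=u-\tu,\qquad \Psi=w-\Phi .
\]
Then $M=\rho v+\tu w$, and
\begin{equation}\label{pert}
w_t+M_x=0,\qquad M_t+\alpha M+\Sigma_x=N-R,\qquad \Phi_t=\Phi_{xx}+\Psi .
\end{equation}
Here $N=\Phi_t\Phi_x+\tp_x\Phi_t+\tp_t\Phi_x$ and
\begin{equation}\label{Sigma}
\begin{gathered}
\Sigma=S-\tilde S=q'(\tr)w+\tr\Psi+\Sigma_1+\Sigma_2,\\
\Sigma_1=2\tu\rho v+\tu^2w+\tilde\psi\Phi+\tp_x\Phi_x,\qquad \Sigma_2=\rho v^2+p(\rho|\tr)-\tfrac12\Phi^2+\tfrac12\Phi_x^2 .
\end{gathered}
\end{equation}
The relative energy and its dissipation are
\[
E=\int\Big(\tfrac12\rho v^2+Q(\rho|\tr)+\tfrac12\Psi^2+\tfrac12\Phi_x^2\Big),\qquad \cD=\int\big(\alpha\rho v^2+\Phi_t^2\big).
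\]
Under \eqref{P},
\begin{equation}\label{Qb}
w^2+|p(\rho|\tr)|\le CQ(\rho|\tr),\qquad Q(\rho|\tr)+(1+\rho)w^2\le C\big(q(\rho)-q(\tr)\big)w .
\end{equation}
For bounded $\rho$ this follows from $Q''=q'/\rho\ge c_0$. For large $\rho$ it follows from $c\rho^2\le q(\rho)$ and $cp(\rho)\le q(\rho/2)\le Q(\rho)\le\rho q(\rho)$. In particular,
\[
\|w\|^2+\|\Phi\|_1^2+\|\Sigma_2\|_{L^1}\le CE .
\]
For a dissipative solution, parabolic regularity also gives $\Phi_t,\Phi_{xx}\in L^2_{\rm loc}([1,\infty);L^2)$.

When (H$_r$) holds we put
\[
\gamma=\frac1r-\frac12\in\Big[0,\frac12\Big],\qquad \beta=\frac{1+\gamma}2\in\Big[\frac12,\frac34\Big].
\]
The decay statements of the main theorems reduce to the next two propositions.

\begin{proposition}\label{Pweak}
Assume \eqref{P}. Every dissipative solution satisfies $E(t)\to0$. Under {\rm(H$_r$)},
\[
E(t)\le Ct^{-2\beta},\qquad \int_1^ts^2\cD(s)\,ds\le Ct^{2-2\beta}.
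\]
\end{proposition}

\begin{proposition}\label{Pclass}
Under the hypotheses of Theorem \ref{T1}, $\|W(t)\|_2\to0$. Under {\rm(H$_r$)}, for $k=0,1,2$,
\[
\|\partial_x^kW(t)\|\le Ct^{-\beta-k/2},\qquad \|\partial_x^kM(t)\|\le Ct^{-\beta-(k+1)/2}.
\]
\end{proposition}

We outline the argument. Combining an entropy inequality with the antiderivative of $w$ as a multiplier is a known device for the damped Euler equations \cite{HMP,HP}. The relative energy method for related systems is used in \cite{LT,ES,HJ}. The obstacle here is that the chemotactic stress destroys the monotonicity of the pressure for large perturbations. A second multiplier, the gradient of a smoothed density, shows that the resulting loss is of lower order in time. The sharp rate then comes from testing against a backward parabolic equation. This replaces the approximate Green function of \cite{NWY} and needs no smallness of the wave. For classical solutions we use the quadratic form of \cite{LPW} and time weights as in \cite{N}, but we apply them to the system differentiated in time.

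\section{Global existence}\label{S3}

\subsection{Classical solutions}
Choose a compact neighbourhood $I'\subset(0,\infty)$ of $I$ on which $q'>0$. Local existence and uniqueness follow by the usual iteration for a symmetrizable hyperbolic system coupled to a heat equation (cf.\ \cite{DS,LPW}). The solution continues as long as $\rho$ stays in $I'$ and
\[
\cN(t)=\|m\|+\|\psi\|+\|U_x\|_1+\|U_t\|_1+\|\phi_{xxt}\|
\]
stays bounded, because $\|U-\bar U\|$ then grows at most linearly. We make the a priori assumption
\begin{equation}\label{apriori}
\rho\in I',\qquad \cN\le\delta\ll1 .
\end{equation}
In this subsection constants depend only on $I'$, $p$ and $\alpha$. The momentum equation can be written
\begin{equation}\label{mom}
m_t+\alpha m+F(U)_x=\psi\phi_x,\qquad F(U)=\frac{m^2}\rho+p(\rho)-\frac{\phi^2}2 .
\end{equation}
Here $F'(U)=(B,2u,-\phi)$ with $B=p'(\rho)-u^2$. By \eqref{apriori}, the functions $\phi$, $B-\phi$ and $B_0=B-\rho$ are bounded below by a positive constant.

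For a solution $(\nu,\sigma)$ of the linear system
\begin{equation}\label{lin}
\nu_{tt}+\alpha\nu_t+(-B\nu_x+2u\nu_t-\phi\sigma)_x=f,\qquad \sigma_t=\sigma_{xx}-\sigma-\nu_x,
\end{equation}
define
\[
e=\frac12\int\big(\nu_t^2+(B-\phi)\nu_x^2+\phi(\nu_x+\sigma)^2+\phi\sigma_x^2\big),\qquad
\ell=\int\Big(\frac\alpha2\nu^2+\nu\nu_t+\frac12\phi\sigma^2\Big).
\]
Thus $e\sim\|\nu_t\|^2+\|\nu_x\|^2+\|\sigma\|_1^2$.

\begin{lemma}\label{Llin}
Under \eqref{apriori},
\begin{equation}\label{el}
e'+\frac\alpha2\|\nu_t\|^2\le C\big(\|U_t\|_\infty+\|\phi_x\|_\infty^2\big)e+C\|f\|^2,\qquad
\ell'+e\le2\|\nu_t\|^2+\int f\nu .
\end{equation}
\end{lemma}

\begin{proof}
Multiplying the two equations by $\nu_t$ and $\phi\sigma_t$ gives
\[
e'+\int\big((\alpha+u_x)\nu_t^2+\phi\sigma_t^2\big)=\int f\nu_t-\int\phi_x\sigma_x\sigma_t+O(\|U_t\|_\infty)e .
\]
Multiplying them by $\nu$ and $\phi\sigma$ gives
\[
\ell'+2e-2\|\nu_t\|^2=\int\big(f\nu+2u\nu_t\nu_x+\tfrac12\phi_t\sigma^2-\phi_x\sigma\sigma_x\big).
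\]
Young's inequality completes the proof. The coefficients are Lipschitz, so Friedrichs mollifiers justify the computation when $\nu_t,\nu_x$ are only in $L^2$.
\end{proof}

\begin{proposition}\label{Papriori}
If $\delta$ is small, then \eqref{flat} and \eqref{apriori} imply $\cN+\|\operatorname{dist}(\rho,I)\|_\infty\le C\epsilon$.
\end{proposition}

\begin{proof}
The pairs $(m,\phi_t)$ and $(m_x,\phi_{xt})$ solve \eqref{lin} with right-hand sides
\[
f_1=(\psi\phi_x)_t,\qquad f_2=f_{1x}-\big(F''(U)[U_x,U_t]\big)_x .
\]
Denote their functionals by $e_1,\ell_1$ and $e_2,\ell_2$. Since $\rho_t=-m_x$, we have $e_1\sim\|U_t\|^2+\|\phi_{xt}\|^2$ and $e_2\sim\|U_{xt}\|^2+\|\phi_{xxt}\|^2$. Hence $\|U_t\|_\infty^2\le C(e_1+e_2)$, and
\begin{equation}\label{fabs}
\|f_1\|^2+\|f_2\|^2\le C\delta^2(e_1+e_2).
\end{equation}

\noindent\textbf{Step 1.} We claim that
\begin{equation}\label{ellabs}
\|\psi\|_1^2\le Ce_1,\qquad \cN^2\sim\|m\|^2+e_1+e_2 .
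\end{equation}
Multiply the second equation of \eqref{cons} by $m^3$. Since $S$ is bounded,
\[
\alpha\int m^4=3\int Sm^2m_x+\int m^3(\phi_t\phi_x-m_t)\le C\|m^2\|e_1^{1/2},
\]
so $\|m^2\|^2\le Ce_1$. Next, \eqref{mom} reads
\begin{equation}\label{darcy}
B_0\phi_x+B\psi_x=B_0\rho_x+\rho\psi_x=-\alpha m-m_t-2um_x .
\end{equation}
Multiplying by $\psi_x/B_0$ and using $\phi_{xx}=\phi_t-\psi$, we get
\[
\|\psi\|^2+\int\frac B{B_0}\psi_x^2=\int\psi\phi_t+\alpha\int\psi\Big(\frac m{B_0}\Big)_x-\int\frac{m_t+2um_x}{B_0}\psi_x .
\]
By \eqref{darcy}, $|\rho_x|\le C(|m|+|m_t|+|m_x|+|\psi_x|)$. Therefore $\|(m/B_0)_x\|\le Ce_1^{1/2}+C\delta\|\psi_x\|$, and the first claim follows.

Now \eqref{darcy} bounds $\|\rho_x\|$ and $\|\phi_x\|$ by $C(\|m\|+e_1^{1/2})$. Also $\phi_{xx}=\phi_t-\psi$ and $m_{xx}=-\rho_{xt}$. Finally we bound $\rho_{xx}$ by differentiating $B\rho_x=\rho\phi_x-\alpha m-m_t-2um_x$. This proves the second claim.

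\noindent\textbf{Step 2.} We have $\int f_1m=\frac d{dt}\int m\psi\phi_x-\int m_t\psi\phi_x$, and the last integral is $O(\delta)e_1$ by \eqref{ellabs}. Put
\[
\cG=\ell_1-\int m\psi\phi_x+\ell_2+\Lambda(e_1+e_2).
\]
Fix $\Lambda$ large and then take $\delta$ small. From \eqref{el}, \eqref{fabs} and \eqref{ellabs},
\begin{equation}\label{Gabs}
\cG\sim\cN^2,\qquad \cG'+\tfrac12(e_1+e_2)\le0 .
\end{equation}
The equations and \eqref{flat} give $\cN(1)\le C\epsilon$. Thus $\cN\le C\epsilon$ and $\int_1^t(e_1+e_2)\,ds\le C\epsilon^2$.

\noindent\textbf{Step 3.} Let $d=\operatorname{dist}(\rho,I)$. It vanishes initially, and it lies in $L^2$ because $d\le|\rho-\bar\rho|$. By \eqref{darcy} and \eqref{ellabs},
\[
\frac\alpha2\frac d{dt}\|d\|^2=\alpha\int_{\{\rho\notin I\}}\rho_xm=-\int_{\{\rho\notin I\}}\rho_x\big(B_0\rho_x+\rho\psi_x+m_t+2um_x\big)\le Ce_1 .
\]
Hence $\|d\|\le C\epsilon$, and $\|d\|_\infty^2\le2\|d\|\|\rho_x\|\le C\epsilon^2$.
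\end{proof}

For small $\epsilon$ this improves \eqref{apriori}, so the classical solution is global and satisfies \eqref{apriori} for all time. We may change $p$ outside $I'$ so that \eqref{P} holds. The solution is then a dissipative solution.

\subsection{Dissipative solutions}

\begin{proposition}\label{Pexist}
Let $p=\frac K2\rho^2$ with $K>1$. Finite-energy data with $\rho_0\ge0$ and $\rho_0,u_0,\phi_{0x}\in L^\infty$ admit a dissipative solution.
\end{proposition}

\begin{proof}
We use fractional steps, as in \cite{DCL}. The weak entropies of the homogeneous Euler equations with this pressure are
\[
\eta^g=\rho\int_{-1}^1g\big(u+2s\sqrt{K\rho}\big)\sqrt{1-s^2}\,ds .
\]
Let $j^g$ be their fluxes. We need two results of the compensated compactness theory \cite{LPS}.
\begin{itemize}
\item[(a)] Bounded data $\rho\ge0$, $u$ admit a global weak solution such that $\eta^g_t+j^g_x\le0$, up to the initial time, for all convex $g$. The quantity $\|\,|u|+2\sqrt{K\rho}\,\|_\infty$ does not exceed its initial value.
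\item[(b)] If $\rho^n\ge0$ and $u^n$ are uniformly bounded, and $\eta^g_t+j^g_x$ is precompact in $H^{-1}_{\rm loc}$ for all $g\in C^2$, then a subsequence of $(\rho^n,m^n)$ converges almost everywhere.
\end{itemize}

Fix a continuous function $L(t)>0$ and a time step $h<1/\alpha$. On each step, solve the homogeneous equations by (a) and solve the equation for $\phi$ with the resulting density. At the end of the step replace $u$ by $(1-\alpha h)u+hf$, where $f=\max\{-L,\min\{\phi_x,L\}\}$.

On bounded time intervals $\rho$ and $u$ are bounded uniformly in $h$. Hence $\phi_x$ is bounded, and it is equicontinuous away from the initial time. Let
\[
H_0=\frac12\int\big(\rho u^2+K(\rho-\rs)^2\big).
\]
The corresponding energy flux is bounded by a multiple of the energy density, so the local energy inequality can be integrated over $\R$. It shows that $H_0$ grows at a bounded rate within a step. At the end of a step $H_0$ increases by at most $Ch(H_0+\|\phi_x\|^2)$, and $\|\phi_x(t)\|^2\le C(1+\sup_{s\le t}H_0)$. So $H_0$ is also bounded uniformly in $h$ on bounded time intervals.

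Each replacement changes $\eta^g$ by $O(h)$. On a bounded range, every $g\in C^2$ is a difference of convex functions. Hence $\eta^g_t+j^g_x$ is locally bounded both as a measure and in $W^{-1,\infty}$. By Murat's lemma \cite{Murat} it is precompact in $H^{-1}_{\rm loc}$, and (b) applies as $h\to0$.

The traces of $(\rho,m)$ at the ends of the steps, extended as step functions of time, have the same weak limit as $(\rho,m)$. Moreover $m^2/\rho$ is convex. The limit therefore solves \eqref{sys} with force $\rho f$, and it satisfies the local energy inequality with source $mf-\alpha\rho u^2$. Integrating in $x$,
\[
H_0'\le\int\big(m(f-K\rs_x)-\alpha\rho u^2\big),
\]
up to the initial time. The first and third equations give
\[
\frac12\frac d{dt}\int\big((\rho-\phi)^2-(\rho-\rs)^2+\phi_x^2\big)=-\int m(\phi-\rs)_x-\int\phi_t^2 .
\]
As long as $f=\phi_x$, the sum of these two relations is \eqref{diss}. Gronwall's inequality then bounds $\|\rho-\rs\|$ independently of $L$. The heat kernel bound $\|\partial_xe^{t\partial_x^2}\|_{L^2\to L^\infty}\le Ct^{-3/4}$ yields $\|\phi_x(t)\|_\infty\le L_0(t)$, with $L_0$ continuous and independent of $L$.

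Take $L=L_0+1$. Since $\rho$ is bounded on bounded time intervals, $\|\phi_x(t+s)\|_\infty\le\|\phi_x(t)\|_\infty+C\sqrt s$ there. By continuation, the truncation is never active.
\end{proof}

\section{The time-decay rate of dissipative solutions}\label{S4}

This section proves Proposition \ref{Pweak}. Differential inequalities are understood in the sense of distributions. Put $\cD_0=\int(\alpha\rho u^2+\phi_t^2)$.

\begin{lemma}\label{L41}
We have
\begin{gather}
E(t)+\int_1^t\cD_0\,ds\le C\sqrt t,\label{crude}\\
E'+\tfrac12\cD\le Ct^{-1}E+Ct^{-5/2}.\label{rel}
\end{gather}
\end{lemma}

\begin{proof}
Let $H$ be the energy $\cH$ with $\rs$ replaced by $\tr$. The difference $H-\cH$ is affine in $\rho$, so \eqref{diss} and the continuity equation give
\begin{equation}\label{Hin}
H'+\cD_0\le-\int mQ'(\tr)_x-\int wQ'(\tr)_t .
\end{equation}
Since $\int\rho\tr_x^2\le Ct^{-1/2}+Ct^{-3/4}\|w\|$, the right side is at most $\frac12\cD_0+Ct^{-1/2}+Ct^{-3/4}H^{1/2}$. Hence $H+\int_1^t\cD_0\le C\sqrt t$. As $E\le C(1+H)$, this proves \eqref{crude}.

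The difference $E-H$ is the sum of two affine functionals of $U$. By the weak formulation, their derivatives are
\begin{align*}
\frac d{dt}\int\big(\tfrac12\rho\tu^2-m\tu\big)&=\int\big(-\rho v(\tu_t+\tu\tu_x)-(\rho v^2+p(\rho))\tu_x-\rho\phi_x\tu+\alpha m\tu\big),\\
\frac d{dt}\int\big(\tfrac12\tilde\psi^2-\psi\tilde\psi+\tfrac12\tp_x^2-\phi_x\tp_x\big)&=\int\big(-m\tilde\psi_x-\Psi\tr_t+\phi_t^2-\Phi_t^2\big).
\end{align*}
Add these to \eqref{Hin}, and use $\tr_t=-(\tr\tu)_x$ and $\tu_t+\tu\tu_x=-Q'(\tr)_x-\tilde\psi_x-\alpha\tu+R/\tr$. The result is
\[
E'+\cD\le-\int\tu_x\big(\rho v^2+p(\rho|\tr)\big)-\int\tu w\Phi_x-\int\rho v\frac R\tr .
\]
The equation for $\Phi$ gives $\int\tu w\Phi_x=\int\tu\Phi_t\Phi_x+\frac12\int\tu_x(\Phi_x^2-\Phi^2)$. We also have
\[
|\tu|^2+|\tu_x|\le C/t,\qquad \int\rho R^2\le Ct^{-5/2}+Ct^{-11/4}E^{1/2}.
\]
Young's inequality yields \eqref{rel}.
\end{proof}

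We shall test the momentum equation with two functions that are only in $H^1$. To justify this, convolve the equation and the multiplier in $x$ with a nonnegative mollifier, indicated by a superscript $\delta$. Integrate against a nonnegative test function of $t$, and let $\delta\to0$. Locally in time,
\[
w\in L^\infty L^2,\quad m\in L^\infty(L^2+L^{4/3}),\quad \rho u^2\in L^\infty L^1,\quad \Phi\in L^\infty H^1\cap L^2H^2,\quad \Phi_t\in L^2L^2 .
\]
These bounds give the convergence of all the products that we keep, with two exceptions.
\begin{itemize}
\item The expression $(\rho u^2)^\delta\rho^\delta-(m^\delta)^2$, which vanishes formally, is nonnegative by the Cauchy--Schwarz inequality. We discard it.
\item Each pressure difference is the sum of an $L^2$ function and $p(\rho)\mathbf 1_{\{\rho>\lambda\}}\in L^1$, with $\lambda$ large. We apply Fatou's lemma to $(p(\rho)\mathbf 1_{\{\rho>\lambda\}})^\delta\rho^\delta\ge0$.
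\end{itemize}
Both terms occur on the left side of \eqref{chi} and \eqref{Vid} below. The formal identities therefore survive as the stated inequalities.

Let $G=\frac12e^{-|x|}$ and $\chi=G*\rho$. Then
\[
\chi-\chi_{xx}=\rho,\qquad |\chi_x|\le\chi,\qquad \chi-\phi=G*\phi_t .
\]
By \eqref{crude}, $\|\chi\|_\infty+\|\phi\|_\infty+\|\chi_x\|\le Ct^{1/4}$. Define
\[
\cF=\int\big((\rho+\chi)(\rho-\chi)^2+\chi\chi_x^2\big).
\]

\begin{lemma}\label{L42}
We have $\int_1^t\cF\,ds\le Ct^{3/4}$. For every $\delta>0$,
\begin{equation}\label{Fb}
\|\Psi\|^2+\|\Phi_x\|^2+\|\phi_x\|^2\le\delta\|w\|^2+C_\delta\big(\cF+\cD+t^{-1/2}\big).
\end{equation}
\end{lemma}

\begin{proof}
Test the momentum equation of \eqref{sys} with $\chi_x$. We use
\[
\chi_{xt}=m-G*m,\qquad \int m\,G*m\ge0,\qquad \int\rho\chi_x^2=\int\chi\chi_x^2 .
\]
This gives
\begin{equation}\label{chi}
\frac d{dt}\int m\chi_x+\int\big(p(\rho)-p(\chi)\big)(\rho-\chi)+\int q'(\chi)\chi_x^2\le\int\chi\rho u^2-\int\rho\chi_x\big(G'*\phi_t+\alpha u\big).
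\end{equation}
By \eqref{P}, the two integrals on the left that are not differentiated dominate $c\cF$. Since $|G'|=G$, we have $\int\rho(G'*\phi_t)^2\le\int\chi\phi_t^2$. So the right side is at most $\frac c2\cF+Ct^{1/4}\cD_0$. Moreover
\[
\Big|\int m\chi_x\Big|\le\int\rho u^2+\int\chi\chi_x^2\le Ct^{3/4}.
\]
Integrating in time and using \eqref{crude} proves the first claim.

For small $\delta$ we have the pointwise bound
\[
(\rho-\chi)^2+\chi_x^2\le C\delta^2w^2+C\delta^{-1}\big((\rho+\chi)(\rho-\chi)^2+\chi\chi_x^2\big).
\]
It is clear where $\chi\ge\delta$. Where $\chi<\delta$ and $\rho\ge2\delta$, we have $|\chi_x|\le\rho-\chi$. Where $\chi<\delta$ and $\rho<2\delta$, the left side is at most $5\delta^2$, while $|w|\ge c$. Now \eqref{Fb} follows from $\phi=\chi-G*\phi_t$, from $\|\phi_t\|^2\le2\cD+Ct^{-3/2}$, and from Lemma \ref{Lwave}.
\end{proof}

The stress will enter the next estimate through
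\[
J=\int\Big(p(\rho)-p(\tr)-\tfrac12(\phi^2-\tp^2)+\tfrac12(\phi_x^2-\tp_x^2)\Big)w .
\]

\begin{lemma}\label{L43}
There is $c_1>0$ such that
\begin{equation}\label{J1}
J\ge c_1E-C\big(\cF+t^{1/2}\cD+t^{-1/2}\big).
\end{equation}
If $E$ is small and $t$ is large, then
\begin{equation}\label{J2}
J\ge c_1E-C\cD .
\end{equation}
\end{lemma}

\begin{proof}
Let $J_0=\int(q(\rho)-q(\tr))w$. By \eqref{Qb}, $\int(1+\rho)w^2\le CJ_0$ and
\begin{equation}\label{EJ}
E\le C\big(J_0+\cD+\|\Psi\|^2+\|\Phi_x\|^2\big).
\end{equation}
Write
\[
J=J_0+\frac12\int w\Big((\rho^2-\chi^2)+(\chi+\phi)\,G*\phi_t+\phi_x^2-(\tr^2-\tp^2+\tp_x^2)\Big).
\]
For any $\delta>0$,
\[
|w(\rho^2-\chi^2)|\le\delta(1+\rho)w^2+C_\delta(\rho+\chi)(\rho-\chi)^2 .
\]
Indeed, this is Young's inequality where $\chi\le2\rho+1$, and elsewhere $|w|\le C(\chi-\rho)$. For the term $w\phi_x^2$ we use $w\ge-\tr$. Thus
\[
J\ge\tfrac12J_0-C\big(\cF+t^{1/2}\|\phi_t\|^2+\|\phi_x\|^2+t^{-3/2}\big).
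\]
Together with \eqref{Fb} and \eqref{EJ}, this proves \eqref{J1}.

For \eqref{J2} we write instead
\[
J=J_0+\int\tr w\Psi+\frac12\int w(\Psi^2+\Phi_x^2)+\int w\big(\Psi\Phi+\tilde\psi\Phi+\tp_x\Phi_x\big).
\]
Since $w=\Psi+\Phi$ and $\Psi=\Phi_t-\Phi_{xx}$,
\[
\int\tr w\Psi=\int\tr(\Psi^2+\Phi_x^2)+\int\big(\tr\Phi\Phi_t+\tr_x\Phi\Phi_x\big).
\]
Using $w\ge-\tr$ and $\|\Phi\|_\infty\le CE^{1/2}$, we obtain
\[
J\ge J_0+\frac12\int\tr(\Psi^2+\Phi_x^2)-C\big(E^{1/2}+t^{-1/2}\big)E-CE^{1/2}\cD^{1/2}.
\]
Now \eqref{EJ} gives \eqref{J2}.
\end{proof}

We next introduce an antiderivative. Under (H$_r$), let $\omega=0$, and let $V(1)$ be the antiderivative of $w(1)$ that differs from $V_0$ by a Schwartz function. It exists because $\partial_s\varphi(x/\sqrt s)$ is the $x$-derivative of a Schwartz function, and it lies in $L^r\cap H^1$. Without (H$_r$), let
\[
\omega=e^{t\partial_x^2}w(1),\qquad V(1)=-\int_0^1\partial_xe^{s\partial_x^2}w(1)\,ds\in H^1 .
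\]
In both cases put $V(t)=V(1)-\int_1^t(M+\omega_x)\,ds$. Then
\[
V_x=w-\omega,\qquad V_t=-M-\omega_x .
\]
Since $V\in L^2+L^{4/3}$ and $V_x\in L^2$, the function $V$ is bounded in $H^1$ locally in time. We also have
\[
\|\omega\|\to0,\qquad \|\omega\|_\infty\le Ct^{-1/4},\qquad \|\omega_x\|\le Ct^{-1/2},\qquad \|\omega_x\|_\infty\le Ct^{-3/4}.
\]

\begin{lemma}\label{L44}
We have $E(t)\to0$. Under {\rm(H$_r$)} there are $t_0$ and a functional $\cL\sim\|V\|^2+tE$ on $[t_0,\infty)$ such that
\begin{gather}
\cL\le C,\qquad \int_1^\infty(E+t\cD)\,dt\le C,\label{bdd}\\
t\cL(t)+\int_{t_0}^ts^2\cD\,ds\le C\sqrt t+C\int_{t_0}^t\|V\|^2ds .\label{tL}
\end{gather}
\end{lemma}

\begin{proof}
\textbf{Step 1.} We first show that
\begin{equation}\label{Vinf}
\|V(t)\|_\infty\le C\sqrt t .
\end{equation}
Let $\Delta$ be an interval of length $\sqrt t$. For $s\le t$, \eqref{crude} gives $\int_\Delta\rho(s)\le C\sqrt t$. Hence
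\[
\int_1^t\!\int_\Delta|m|\le Ct^{1/4}\int_1^t\cD_0^{1/2}ds\le Ct .
\]
Since $\|\tilde m\|_{L^1}+\|\omega\|_\infty\le C$, it follows that $|\int_\Delta V(t)|\le Ct$. The oscillation of $V(t)$ on $\Delta$ is at most $t^{1/4}\|w-\omega\|\le C\sqrt t$. This proves \eqref{Vinf}.

\noindent\textbf{Step 2.} Test the second equation of \eqref{pert} with $-V$. In view of the identity
\[
(\rho u^2-\tr\tu^2)w-M^2=-\tr\rho v^2,
\]
we obtain
\begin{equation}\label{Vid}
\frac d{dt}\int\Big(\frac\alpha2V^2-MV\Big)+J\le\int\tr\rho v^2+\int(R-N)V+\Omega,
\end{equation}
where $\Omega=\int(M\omega_x+\Sigma\omega+\alpha\omega(w-\omega))$. Under (H$_r$), $\Omega=0$. In general \eqref{Sigma} and $\int\rho(\tu^2+\omega_x^2)\le Ct^{-1/2}$ give $|\Omega|\le o(1)(1+E)$.

For a small $\varepsilon>0$ define
\[
\cL=\int\Big(\frac\alpha2V^2-MV\Big)+\varepsilon tE .
\]
Because $\int V_xV^2=0$, we have $\int\rho V^2=\int(\tr+\omega)V^2\le C\|V\|^2$. Hence $|\int MV|\le CE^{1/2}\|V\|$, and for large $t$,
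\begin{equation}\label{Leq}
\frac\alpha4\|V\|^2+\frac{\varepsilon t}2E\le\cL\le\alpha\|V\|^2+2\varepsilon tE .
\end{equation}
By Lemma \ref{Lwave}, $|\int RV|\le Ct^{-5/4}\|V\|$ and
\[
\Big|\int NV\Big|\le\frac{\varepsilon t}8\cD+\varepsilon E+C_\varepsilon t^{-1}\|V\|_\infty^2\|\Phi_x\|^2+C_\varepsilon t^{-2}\|V\|^2 .
\]
Add $\varepsilon t$ times \eqref{rel} to \eqref{Vid}. Fix $\varepsilon\le c_1/8$ so small that the terms $C\varepsilon E$ are at most $\frac{c_1}4E$. For large $t$ we obtain
\begin{equation}\label{main}
\cL'+J+\frac{\varepsilon t}4\cD\le\frac{c_1}4E+Ct^{-1}\|V\|_\infty^2\|\Phi_x\|^2+C\big(t^{-5/4}\|V\|+t^{-2}\|V\|^2+t^{-3/2}\big)+\Omega .
\end{equation}

\noindent\textbf{Step 3.} Insert \eqref{J1}, \eqref{Vinf} and \eqref{Fb} into \eqref{main}. For large $t$ the term $Ct^{1/2}\cD$ is absorbed, and
\[
\cL'\le C\cF+Ct^{-5/4}\cL+o(1).
\]
By Lemma \ref{L42} and Gronwall's inequality, $\cL=o(t)$. Thus $E\to0$ and $\|V\|^2=o(t)$.

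\noindent\textbf{Step 4.} Assume (H$_r$). Step 3 gives $\|V\|_\infty^2\le2\|V\|\|w\|=o(t)$, and \eqref{J2} applies for large $t$. So \eqref{main} becomes, for $t\ge t_0$,
\[
\cL'+\frac{c_1}2E+\frac{\varepsilon t}8\cD\le C\big(t^{-5/4}\|V\|+t^{-2}\|V\|^2+t^{-3/2}\big).
\]
Gronwall's inequality gives \eqref{bdd}. The right side is also at most $Ct^{-1}\|V\|^2+Ct^{-3/2}$. Multiplying by $t$ and using \eqref{Leq}, we get
\[
(t\cL)'+\frac\varepsilon8t^2\cD\le C\|V\|^2+Ct^{-1/2},
\]
which proves \eqref{tL}.
\end{proof}

The choice of $\kappa$ is used only in the next lemma.

\begin{lemma}\label{L45}
Under {\rm(H$_r$)} with $r<2$, we have $\|V(T)\|^2\le C\cL(T)^{1/2}T^{-\gamma/2}$ for $T\ge t_0$.
\end{lemma}

\begin{proof}
Put $A=q'(\tr)$, $L=\cL(T)^{1/2}$ and $Z=LT^{-1/4}$. Let $h$ solve the backward problem
\[
\alpha h_t+(Ah_x)_x=0\quad(1\le t\le T),\qquad h(T)=V(T).
\]

\noindent\textbf{Step 1.} At time $T$ we have $\|h\|\le CL$ and $\|h_x\|\le CLT^{-1/2}$. The energy estimate and the maximum principle give
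\[
\|h(t)\|\le CL,\qquad \|h(t)\|_\infty\le CZ .
\]
Bounded solutions of uniformly parabolic equations in divergence form satisfy Nash's H\"older estimate \cite{Nash}. Here it reads
\begin{equation}\label{nash}
|h(x,t)-h(y,t)|\le CZ\Big(\frac{|x-y|}{\sqrt{T-t}}\Big)^\lambda,
\end{equation}
where $\lambda>0$ and $C$ depend only on $\alpha$ and the upper and lower bounds of $A$.

Next, $\frac d{dt}\int Ah_x^2=2\alpha\|h_t\|^2+\int A_th_x^2$, and $|A_t|\le Ct^{-1}\zeta^2$ with $\zeta=(1+x^2/t)^{-1}$. Integration by parts gives
\[
\int\zeta^2Ah_x^2=\alpha\int\zeta^2hh_t-2\int\zeta\zeta_xAhh_x,
\]
so that $\int\zeta^2h_x^2\le CZt^{1/4}\|h_t\|+CZ^2t^{-1/2}$. Therefore
\[
\frac d{dt}\int Ah_x^2\ge\alpha\|h_t\|^2-CZ^2t^{-3/2}.
\]
Integrating over $(t,T)$ yields $\|h_x(t)\|^2+\int_t^T\|h_t\|^2\le CZ^2t^{-1/2}$. With $\Gamma=\|h_t\|+t^{-1/2}\|h_x\|$ we conclude that
\begin{equation}\label{Gam}
\int_1^T\Gamma^2dt\le CZ^2,\qquad \|h_{xx}\|\le C\Gamma,\qquad \|h_x\|_\infty\le Ct^{1/4}\Gamma .
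\end{equation}

\noindent\textbf{Step 2.} Let $g=G*h$. It satisfies \eqref{nash} and the same norm bounds as $h$, and $\|g_t\|_1\le\|h_t\|$, $\|g_x\|_1\le\|h_x\|$. From \eqref{pert} and $V_t=-M$,
\begin{equation}\label{dual}
\frac d{dt}\int(\alpha V-M)g=-\int Mg_t-\int(\Sigma-Aw)g_x+\int w\big(G*(Ah_x)-Ag_x\big)+\int(R-N)g .
\end{equation}
Put $X=E+t\cD$. By \eqref{bdd}, $X$ is integrable on $[1,\infty)$ and $E\le C/t$. In particular $|\int\rho vf|\le CE^{1/2}\|f\|_1$ for all $f\in H^1$.

The commutator in \eqref{dual} has $L^2$ norm at most $C\|A_x\|_\infty\|h_x\|\le C\Gamma$. By \eqref{Sigma} and \eqref{Gam},
\begin{gather*}
\Big|\int Mg_t\Big|+\Big|\int\Sigma_1g_x\Big|+\Big|\int\Sigma_2g_x\Big|\le C\big(E^{1/2}+t^{1/4}E\big)\Gamma,\\
\Big|\int\tr\Psi g_x\Big|=\Big|\int\tr\Phi_tg_x+\int\Phi_x(\tr g_x)_x\Big|\le CX^{1/2}\Gamma .
\end{gather*}
So the first three terms on the right of \eqref{dual} are bounded by $CX^{1/2}\Gamma$. Furthermore,
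\[
\Big|\int Ng\Big|\le CZ\big(t^{-1/2}X+t^{-3/4}X^{1/2}\big).
\]
For $t\le T/2$, write $\int Rg=g(0,t)\int R+\int R\,(g-g(0,t))$. Lemma \ref{Lwave} and \eqref{nash} give
\[
\Big|\int Rg\Big|\le CZ\big(t^{-3/2}+t^{-1}(t/T)^{\lambda/2}\big).
\]
For $t\ge T/2$ the same bound follows from $\|R\|_{L^1}\le C/t$. Consequently the integral of the right side of \eqref{dual} over $[1,T]$ is $O(Z)$.

\noindent\textbf{Step 3.} At $t=T$ we have $\int V(V-G*V)=\int w\,G*w\le\|w\|^2$. Since $L$ is bounded,
\[
\int(\alpha V-M)g\ge\alpha\|V\|^2-CE-CE^{1/2}\|V\|\ge\alpha\|V(T)\|^2-CZ .
\]
At $t=1$ we have $\alpha V-M\in L^r$. With $1/r+1/r'=1$, interpolation gives
\[
\|g(1)\|_{L^{r'}}\le CL^{2/r'}Z^{1-2/r'}=CLT^{-\gamma/2}.
\]
As $Z\le LT^{-\gamma/2}$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Pweak}]
The convergence $E\to0$ is in Lemma \ref{L44}. For $r=2$ the rates follow from \eqref{bdd} and \eqref{tL}. For $r<2$, let $\Theta(t)$ be the essential supremum of $s^\gamma\cL(s)$ on $[t_0,t]$. Lemma \ref{L45} gives $\|V(s)\|^2\le C\Theta(t)^{1/2}s^{-\gamma}$ for $s\le t$. Since $\gamma\le\frac12$, \eqref{tL} implies $\Theta\le C+C\Theta^{1/2}$. Hence $\cL\le Ct^{-\gamma}$, so $E\le Ct^{-1-\gamma}$. Using \eqref{tL} once more, $\int_1^ts^2\cD\,ds\le Ct^{1-\gamma}$.
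\end{proof}

\section{The time-decay rate of classical solutions}\label{S5}

Let $U$ be the global classical solution of Section \ref{S3}. We need one more property of \eqref{lin}.

\begin{lemma}\label{L51}
Let $k>0$. Suppose that, for large $t$,
\[
\|U_t\|_\infty+\|\phi_x\|_\infty^2\le Ct^{-1},\qquad \|\nu\|^2\le Ct^{-k},\qquad \|f\|^2\le Ct^{-1}e+Ct^{-k-2}.
\]
Then $e\le Ct^{-k-1}$.
\end{lemma}

\begin{proof}
Put $\mathcal K=\ell+\varepsilon te$. For large $t$ we have $\frac12\varepsilon te\le\mathcal K\le C\|\nu\|^2+2\varepsilon te$. Use \eqref{el} and $|\int f\nu|\le\varepsilon t\|f\|^2+(\varepsilon t)^{-1}\|\nu\|^2$. For small $\varepsilon$ and large $t$ they give $\mathcal K'+\frac12e\le Ct^{-k-1}$. If also $2(k+1)\varepsilon\le\frac12$, then $(t^{k+1}\mathcal K)'\le C$. Hence $\mathcal K\le Ct^{-k}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Pclass}]
By Proposition \ref{Pweak}, $\|W\|\to0$, and so $\|m\|\to0$. The functional $\cG$ in \eqref{Gabs} is nonincreasing and is bounded by $C\|m\|^2$ plus an integrable function of time. Hence $\cN\to0$, and $\|W\|_2\to0$.

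Now assume (H$_r$), and put
\[
\theta=\|M\|+t^{-\beta-1/2},\qquad \eta=t^{-1/2}+\|U_x\|_\infty+\|\psi\|_\infty=o(1).
\]
Since $\|M\|^2\le C\cD+CE/t$, Proposition \ref{Pweak} gives
\begin{equation}\label{base}
\|W\|\le Ct^{-\beta},\qquad \int_1^ts^2\theta^2ds\le Ct^{2-2\beta}.
\end{equation}

The pairs $(M,\Phi_t)$ and $(M_x,\Phi_{xt})$ solve \eqref{lin} with
\begin{align*}
f_1&=-\big((F'(U)-F'(\tilde U))\tilde U_t\big)_x+\Psi_t\phi_x+\psi\Phi_{xt}+\tilde\psi_t\Phi_x+\Psi\tp_{xt}-R_t,\\
f_2&=f_{1x}-\big(F''(U)[U_x,W_t]\big)_x .
\end{align*}
From now on $e_1,\ell_1$ and $e_2,\ell_2$ are the functionals of these two pairs, and $\mathbf e=e_1+e_2$. Thus
\[
e_1\sim\|W_t\|^2+\|\Phi_{xt}\|^2,\qquad e_2\sim\|W_{xt}\|^2+\|\Phi_{xxt}\|^2,\qquad \|W_t\|_\infty\le C\mathbf e^{1/2}.
\]

\noindent\textbf{Step 1.} We estimate the spatial derivatives. Subtracting the equations for $U$ and $\tilde U$ in the form \eqref{mom} gives
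\[
Bw_x-\rho\Phi_x=Y:=-\alpha M-M_t-2uM_x-(F'(U)-F'(\tilde U))\tilde U_x+\Psi\tp_x-R .
\]
By Lemma \ref{Lwave}, \eqref{base} and $\beta\le\frac34$,
\[
\|Y\|\le C\big(\theta+e_1^{1/2}\big),\qquad \|Y_x\|\le C\big(\mathbf e^{1/2}+\eta\|W_x\|+t^{-\beta-1}\big).
\]
Eliminating $w_x$ from the differentiated equation for $\Phi$, we find
\[
-\Phi_{xxx}+\frac{B_0}B\Phi_x=\frac YB-\Phi_{xt},\qquad \frac{B_0}B\ge c .
\]
Test this with $\Phi_x$, and its $x$-derivative with $\Phi_{xx}$. Since $w_x=(Y+\rho\Phi_x)/B$ and $M_x=-w_t$, we obtain
\begin{equation}\label{Wx}
\|W_x\|\le C\big(\theta+e_1^{1/2}\big),\qquad \|W_{xx}\|\le C\big(\eta\theta+\mathbf e^{1/2}\big).
\end{equation}
As $\beta\ge\frac12$, it follows that
\begin{equation}\label{eta}
\eta\le C\big(t^{-1/2}+\|W\|_2\big)\le C\big(t^{-1/2}+\mathbf e^{1/2}\big).
\end{equation}

We now expand $f_1$ and $f_2$. We use \eqref{base}, \eqref{Wx}, $|W_x|\le C\eta$, $|U_{xx}|\le|W_{xx}|+C/t$, and the bounds $\|R_t\|\le Ct^{-9/4}$, $\|R_{xt}\|\le Ct^{-11/4}$. The result is
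\begin{equation}\label{f12}
\begin{aligned}
\|f_1\|&\le C\big(\eta e_1^{1/2}+t^{-1}\theta\big),\\
\|f_2\|&\le C\big(\eta e_2^{1/2}+\eta^2e_1^{1/2}+(t^{-1}+\|W_t\|_\infty)\|W_{xx}\|+t^{-1}\eta\theta\big).
\end{aligned}
\end{equation}

\noindent\textbf{Step 2.} Since $\eta$ and $\|W_{xx}\|$ tend to zero, \eqref{Wx} and \eqref{f12} give
\[
\|f_1\|+\|f_2\|\le o(1)\mathbf e^{1/2}+Ct^{-1}\theta .
\]
By \eqref{eta} and $\|M\|\to0$, we also have $|\int f_1M|\le(\frac18+o(1))\mathbf e+Ct^{-1}\theta^2$. Let $\cG_*=\ell_1+\ell_2+\Lambda\mathbf e$ with $\Lambda$ large. Then $\cG_*\sim\|M\|^2+\mathbf e$, and Lemma \ref{Llin} yields
\[
\cG_*'+\tfrac12\mathbf e\le Ct^{-1}\theta^2
\]
for large $t$. Hence $(t^3\cG_*)'\le Ct^2\theta^2$ for large $t$, and \eqref{base} gives
\begin{equation}\label{pass2}
\theta^2+\mathbf e\le Ct^{-2\beta-1}\le Ct^{-2}.
\end{equation}

\noindent\textbf{Step 3.} By \eqref{pass2} and \eqref{eta}, $\|U_t\|_\infty+\|W_t\|_\infty+\eta^2\le C/t$. Thus $\|f_1\|^2\le Ct^{-1}e_1+Ct^{-2\beta-3}$. Lemma \ref{L51} with $\nu=M$ and $k=2\beta+1$ gives
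\[
e_1\le Ct^{-2\beta-2}.
\]
Then \eqref{Wx} and \eqref{f12} give $\|W_{xx}\|\le C(t^{-\beta-1}+e_2^{1/2})$ and $\|f_2\|^2\le Ct^{-1}e_2+Ct^{-2\beta-4}$. Lemma \ref{L51} with $\nu=M_x$ and $k=2\beta+2$ gives
\[
e_2\le Ct^{-2\beta-3}.
\]
Since $\|M_x\|^2\le Ce_1$ and $\|M_{xx}\|^2\le Ce_2$, these bounds together with \eqref{base}, \eqref{Wx} and \eqref{pass2} prove the proposition.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T2}]
The existence statements were proved in Section \ref{S3}. The time arguments of $\tr$ and $\rho^*$ differ by a bounded amount, $\tau'=1+O(t^{-1})$, and $\tilde\psi\in\cS^1$. So for large $t$, $2\le s\le\infty$ and $k\ge0$,
\[
\|\partial_x^k(\tr-\rho^*)\|_{L^s}+\|\partial_x^k(\tp-\phi^*)\|_{L^s}+t^{1/2}\|\partial_x^k(\tilde m-m^*,\tu-u^*)\|_{L^s}\le Ct^{-1-\frac k2+\frac1{2s}} .
\]
With $\bar U$ in place of $U^*$, the same holds with an extra factor $\log t$. Theorem \ref{T2} now follows from Proposition \ref{Pweak}, since $\beta=\frac14+\frac1{2r}$. Theorem \ref{T1} follows from Proposition \ref{Pclass} and $\|f\|_\infty^2\le2\|f\|\|f_x\|$.
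\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
In the original variables, $\bar\rho_t(x+x_0,t)=-\xi\varphi'(\xi)/(2(1+t))$. Taylor's formula in time gives
\[
\big\|\rho^*-\bar\rho(\cdot+x_0,t)-\kappa\log(1+t)\,\bar\rho_t(\cdot+x_0,t)\big\|_{L^s}\le Ct^{-2+\frac1{2s}}\log^2t .
\]
It remains to apply Theorems \ref{T1} and \ref{T2} with $r=1$.
\end{proof}

\end{document}
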